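\documentclass[a4paper,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{bsp}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\title{The Feller property of L\'evy-driven SDEs beyond linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Consider a well-posed equation $dX_t=\sigma(X_{t-})\,dL_t$, where $\sigma$ is continuous and $L$ is a L\'evy process with L\'evy measure $\nu$. For $\sigma$ of linear growth, K\"uhn proved that $X$ is a rich Feller process if, and only if, the rate of jumps into any fixed ball vanishes at infinity. We give a necessary and sufficient condition which needs no growth assumption and allows explosion. We then study how fast $\sigma$ may grow before K\"uhn's criterion fails. Linear growth can be relaxed if, and only if, $\sup_\xi\nu(\{y;\,\xi\cdot y=1\})<\infty$. For every strictly stable process, and for many other L\'evy processes, we find the optimal growth condition.
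\end{abstract}

\section{Introduction}

A Markov process can only be a Feller process if it does not reach a fixed ball from arbitrarily far away in bounded time. For the solution of the stochastic differential equation (SDE)
\begin{equation}
 dX_t=\sigma(X_{t-})\,dL_t,\qquad X_0=x, \label{sde}
\end{equation}
this can go wrong through one long jump or through many fast moves. Here $(L_t)_{t\ge0}$ is a $k$-dimensional L\'evy process with triplet $(b_L,Q_L,\nu)$ and characteristic exponent $\psi$, and $\sigma:\R^d\to\R^{d\times k}$ is continuous. The first obstruction is removed by the condition
\begin{equation}
 N(x,r):=\nu(\{y;\,|x+\sigma(x)y|<r\})\xrightarrow{|x|\to\infty}0\qquad\text{for all } r>0. \label{J}
\end{equation}
Schilling \& Schnurr \cite{schnurr} treated bounded $\sigma$. K\"uhn \cite{sde} showed that for $\sigma$ of linear growth a unique weak solution is a rich Feller process if, and only if, \eqref{J} holds; \emph{rich} means that the domain of the generator contains $C_c^\infty(\R^d)$. In \cite{mp} she extended this to martingale problems whose symbol, in our case $q(x,\xi)=\psi(\sigma(x)^T\xi)$, satisfies
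\begin{equation}
 \sup_{|\xi|\le1/|x|}|q(x,\xi)|=O(1),\qquad |x|\to\infty. \label{G}
\end{equation}

Beyond \eqref{G} we know of two kinds of results. The first kind is abstract. Gradinaru \& Haugomat \cite{gh} characterize the Feller property by hitting probabilities. Criens \cite{criens} characterizes it, for conservative processes, by Lyapunov functions; the function in his converse is a resolvent of the process, and it need not be differentiable. The second kind concerns one-dimensional time changes. There are integral tests for entrance from infinity by D\"oring \& Kyprianou \cite{dk} for stable $L$ and $\sigma>0$, and by Baguley, D\"oring \& Shi \cite{bds} for time-changed L\'evy processes.

Our main theorem has no growth assumption. Its conditions involve only smooth functions and the explicit operator
\begin{align*}
 Af(x):={}&\sigma(x)b_L\cdot\nabla f(x)+\tfrac12\tr\big(\sigma(x)Q_L\sigma(x)^T\nabla^2f(x)\big)\\
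 &+\int\big(f(x+\sigma(x)y)-f(x)-\nabla f(x)\cdot\sigma(x)y\,\I_{\{|y|<1\}}\big)\,\nu(dy).
\end{align*}
We call \eqref{sde} \emph{well posed} if for each $x$ the weak solution, killed at its explosion time, is unique in law. Further definitions are collected in Section~\ref{pre}.

\begin{thm}\label{main}
Let $L$ be a L\'evy process and $\sigma$ a continuous function such that \eqref{sde} is well posed.
\begin{enumerate}
\item $X$ is a Feller process if, and only if, there is a smooth function $V\in C_\infty(\R^d)$ with $V>0$ and $AV\le V$.
\item $X$ is a rich Feller process if, and only if, \eqref{J} holds and there are a constant $C>0$ and smooth functions $\chi_n\in C_\infty(\R^d)$ such that, for all large $n$,
\begin{equation}
 \chi_n\ge1\ \text{on } B(0,n),\qquad \chi_n\ge-C\ \text{on }\R^d,\qquad A\chi_n\le C\ \text{on }\R^d. \label{cut}
\end{equation}
Its symbol is then $q(x,\xi)=\psi(\sigma(x)^T\xi)$.
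\end{enumerate}
\end{thm}

Sufficiency in (i) is the usual Lyapunov argument, cf.\ \cite{sde,criens}. The new points are that $V$ can always be chosen smooth, although $\sigma$ is only continuous and may degenerate, and that under \eqref{J} the bounds \eqref{cut} are enough. These bounds are easy to verify. Under \eqref{G}, the dilates of a single bump function satisfy them. Averaging the dilates gives more.

\begin{kor}\label{log}
Let \eqref{sde} be well posed and assume that
\begin{equation}
 \sup_{|\xi|\le1/|x|}|q(x,\xi)|+\int_1^{|x|/2}N(x,r)\,\frac{dr}{r}=O(\log|x|),\qquad|x|\to\infty. \label{Glog}
\end{equation}
Then $X$ is a rich Feller process if, and only if, \eqref{J} holds. Condition \eqref{G} implies \eqref{Glog}.
\end{kor}

This raises the question of the optimal growth condition. We call a non-decreasing function $G:[1,\infty)\to[1,\infty)$ \emph{admissible for $L$} if \eqref{J} is equivalent to the rich Feller property for every well-posed equation \eqref{sde}, in any dimension $d$, such that
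\begin{equation}
 |\sigma(x)|\le|x|\,G(|x|)\qquad\text{for all large } |x|. \label{growth}
\end{equation}
The theorem of \cite{sde} says that bounded functions are admissible. The next result identifies the L\'evy processes for which this can be improved.

\begin{thm}\label{hyper}
There is an unbounded admissible function for $L$ if, and only if,
\[
 \sup_{\xi\in\R^k}\nu(\{y;\,\xi\cdot y=1\})<\infty .
\]
\end{thm}

For strictly stable noise we determine all admissible functions. Neither symmetry nor non-degeneracy is assumed.

\begin{thm}\label{stable}
Let $L\not\equiv0$ be strictly $\alpha$-stable in $\R^k$, $\alpha\in(0,2]$, and set
\[
 \kappa(L):=\alpha\max_{\xi\in\R^k}\Pp(\xi\cdot L_1<0).
\]
\begin{enumerate}
\item If $\kappa(L)<\frac12$, then every $G$ is admissible. Moreover, the solution of every well-posed equation \eqref{sde} is a Feller process, even if \eqref{J} fails.
\item If $\kappa(L)=\frac12$, then $G$ is admissible if, and only if, $\displaystyle\int_1^\infty\frac{\log r}{r\,G(r)^\alpha}\,dr=\infty$.
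\item If $\kappa(L)>\frac12$, then $G$ is admissible if, and only if, $\displaystyle\int_1^\infty\frac{dr}{r\,G(r)^\alpha}=\infty$.
\end{enumerate}
\end{thm}

Much of this does not need exact scaling. Put $H(t):=1+\sup_{|\xi|\le t}|\psi(\xi)|$. We call $\nu$ \emph{regular} if it is the sum of a finite measure $\nu_1$ and a measure $\nu_0$ which satisfies, for some $C_0>0$,
\begin{equation}
 \nu_0(tE)\le C_0\,\nu_0(E)\qquad\text{for all } t\in[1,2] \text{ and all Borel sets } E. \label{R}
\end{equation}
This holds for all self-decomposable laws, and whenever $\nu$ has a density which is non-increasing along rays. We say that $L$ is \emph{attracted to} a strictly $\alpha$-stable process $L^*\not\equiv0$ with exponent $\psi_*$ if $\psi(t\xi)/H(t)\to\psi_*(\xi)$ as $t\to\infty$ for all $\xi$.

\begin{thm}\label{regular}
Let $\nu$ be regular.
\begin{enumerate}
\item $G$ is admissible if $\displaystyle\int_1^\infty\frac{dr}{r\,H(G(r))}=\infty$.
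\item If $L$ is attracted to $L^*$ and $\kappa(L^*)>\frac12$, then the condition in \textup{(i)} is also necessary.
\item If $L$ is attracted to $L^*$, $\kappa(L^*)<\frac12$ and $\psi_*$ vanishes only at $0$, then every $G$ is admissible.
\end{enumerate}
\end{thm}

All our counterexamples have locally Lipschitz coefficients and do not explode. The necessity statements therefore remain true if, as in \cite{sde}, only conservative solutions are considered. We do not determine the admissible functions for every L\'evy process. For instance, non-stable processes attracted to a limit with $\kappa=\frac12$ are only covered by the sufficient conditions.

To see where $\kappa$ comes from, consider $dX_t=X_{t-}G(|X_{t-}|)\,d(\xi\cdot L_t)$ on the line. Then $\log|X|$ is a L\'evy process run at speed $G^\alpha$, and its mean has the sign of $\cos(\pi\alpha\,\Pp(\xi\cdot L_1<0))$. For the worst direction $\xi$, the three cases of Theorem~\ref{stable} correspond to an outward drift, no drift and an inward drift. For this particular equation the integrals agree with the test of \cite{bds}, and the threshold $\frac12$ is familiar from oscillating random walks \cite{kemp,rf}. The theorem shows that no other coefficient, in any dimension, behaves worse.

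\section{Preliminaries}\label{pre}

We write $B(x,r)$ for open balls, $|\sigma|$ for the operator norm and $C_\infty(\R^d)$ for the continuous functions which tend to $0$ at infinity. For a function $\varphi$ we put $\varphi_r:=\varphi(\cdot/r)$. Constants $c,C>0$ may change from line to line. We fix a smooth, concave, non-decreasing function $\theta:\R\to\R$ with $\theta(t)=t$ for $t\le1$ which is constant on $[2,\infty)$.

Let $\tau_n:=\inf\{t\ge0;|X_t|\ge n\}$ and $\zeta:=\lim_n\tau_n$. From time $\zeta$ on, $X$ stays at the point $\Delta$ of the one-point compactification $\R^d_\Delta$, where functions from $C_\infty(\R^d)$ have the value $0$. We set $T_R:=\inf\{t<\zeta;|X_t|\le R\}$, with $\inf\emptyset=\infty$. The process $X$ is a \emph{Feller process} if $P_tf(x):=\E^xf(X_t)$ is a strongly continuous semigroup on $C_\infty(\R^d)$. Its generator is then denoted by $(\Lg,\mathcal D(\Lg))$.

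The weak solutions of \eqref{sde} up to explosion are the solutions of the \emph{martingale local problem} for $A$, that is, the processes for which $f(X_{t\wedge\tau_n})-\int_0^{t\wedge\tau_n}Af(X_s)\,ds$ is a martingale for all $n$ and $f\in C_c^\infty(\R^d)$; see \cite{kurtz} and \cite[Theorem III.2.26]{js}. By It\^o's formula the martingale property extends to bounded $f\in C^2(\R^d)$. The equation is well posed if $\sigma$ is locally Lipschitz. It is also well posed if there is a unique global weak solution for every initial law, since a solution stopped at $\tau_n$ can then be continued to a global one.

We use the following results of Gradinaru \& Haugomat \cite[Sections 3 and 4.2]{gh}. Solutions of the martingale local problem exist. If they are unique for every starting point, then they are unique for every initial law and have the strong Markov property. In this case the problem for $\gamma A$ is also well posed for every continuous $\gamma>0$, and it is solved by a time change of $X$. Moreover,
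\begin{equation}
 X\text{ is a Feller process}\iff\lim_{|x|\to\infty}\Pp^x(T_R\le t)=0\quad\text{for all }R,t>0. \label{hit}
\end{equation}
The right-hand side is equivalent to $\E^xe^{-T_R}\to0$ for all $R>0$.

We also need Echeverr\'ia's theorem \cite[Theorems 4.9.17 and 4.3.6]{ek}. Let $E$ be a compact metric space and let $\mathcal A$ be an operator on $C(E)$ which satisfies the positive maximum principle, whose domain is a dense algebra containing $1$, and for which $\mathcal A1=0$. If a probability measure $m$ satisfies $\int\mathcal Af\,dm=0$ for all $f$ in the domain, then the martingale problem for $\mathcal A$ has a stationary c\`adl\`ag solution with marginal law $m$.

The expression $Af(x)$ makes sense whenever $f$ is $C^2$ near $x$ and the integral converges. If $f\le g$ everywhere and $f(x)=g(x)$, then $Af(x)\le Ag(x)$. We call this \emph{comparison}. Comparing a concave $C^2$-function $M$ with its tangent gives
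\begin{equation}
 A\big(M(f_1,f_2)\big)\le\partial_1M(f_1,f_2)\,Af_1+\partial_2M(f_1,f_2)\,Af_2; \label{conc}
\end{equation}
in particular, $A(\theta\circ f)\le\theta'(f)Af$.

Finally, let $\bar q(x,r):=\sup_{|\xi|\le1/r}|q(x,\xi)|$. The standard estimate $|q(x,\xi)|\le2\bar q(x,r)(1+r^2|\xi|^2)$, cf.\ \cite[Proposition 2.17]{ltp}, and the representation $Af(x)=-\int e^{ix\cdot\xi}q(x,\xi)\hat f(\xi)\,d\xi$ yield
\begin{equation}
 |A\varphi_r(x)|\le C_\varphi\,\bar q(x,r)\le C_\varphi\,H(|\sigma(x)|/r),\qquad\varphi\in C_c^\infty(\R^d). \label{four}
\end{equation}
We will also use the standard bounds $H(\lambda t)\le2(1+\lambda^2)H(t)$ and $\nu(|y|\ge1/t)\le CH(t)$.

\section{Proofs}

The main work for Theorem~\ref{main} is to approximate $h\in\mathcal D(\Lg)$ by smooth functions while keeping an upper bound for $\Lg h$. We first do this locally. The idea of finding smooth supersolutions by convex duality comes from stochastic control, see Fleming \& Vermes \cite{fv}. The change of measure in Step 3 follows Kurtz \& Stockbridge \cite{ks}.

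\begin{lem}\label{local}
Let \eqref{sde} be well posed and let $X$ be a Feller process. For $h\in\mathcal D(\Lg)$, $\eps>0$ and a compact set $K$ there is $f\in C_c^\infty(\R^d)$ such that $\|f-h\|_\infty\le\eps$, and $Af\le\Lg h+\eps$ on $K$.
\end{lem}

\begin{proof}
\textbf{Step 1: Slowing down.} Choose a continuous $\gamma:\R^d\to(0,1]$ with $\gamma(x)\bar q(x,1)\to0$ as $|x|\to\infty$, and put $A_\gamma:=\gamma A$. By \eqref{four}, $A_\gamma$ maps $C_c^\infty(\R^d)$ into $C_\infty(\R^d)$, and for $\varphi\in C_c^\infty(\R^d)$ with $\varphi(0)=1$ we have
\begin{equation}
 \varphi_r\to1,\qquad A_\gamma\varphi_r\to0\qquad\text{boundedly and pointwise as } r\to\infty. \label{bp}
\end{equation}
Hence the solution $Y$ of the martingale local problem for $A_\gamma$ does not explode. Let $(S_t)_{t\ge0}$ be its semigroup and $U:=\int_0^\infty e^{-t}S_t\,dt$. We have $Y_t=X_{a(t)}$ with the stopping times $a(t)=\int_0^t\gamma(Y_s)\,ds\le t$. Optional stopping gives $S_th-h=\int_0^tS_s(\gamma\Lg h)\,ds$. With $g:=h-\gamma\Lg h\in C_\infty(\R^d)$ it follows that $h=Ug$. Similarly, $f=U(f-A_\gamma f)$ for $f\in C_c^\infty(\R^d)$.

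\textbf{Step 2: Duality.} We claim that $(g,h)$ lies in the closure of the convex cone
\[
 \mathcal C:=\{(u,v)\in C_\infty(\R^d)^2;\ u\le f-A_\gamma f\text{ and }v\ge f\text{ for some }f\in C_c^\infty(\R^d)\}.
\]
The claim implies the lemma. Indeed, for $\delta>0$ it yields $f$ with $f-A_\gamma f\ge g-\delta$ and $f\le h+\delta$. Applying $U$ gives $f\ge h-\delta$. Moreover, $\gamma Af\le f-g+\delta\le\gamma\Lg h+2\delta$, and $\gamma$ is bounded away from $0$ on $K$.

Suppose that the claim is false. By the Hahn--Banach theorem there are finite signed measures $m,\mu$ such that $\int u\,dm\le\int v\,d\mu$ for $(u,v)\in\mathcal C$ and
\begin{equation}
 \int g\,dm>\int h\,d\mu. \label{sep}
\end{equation}
Taking $f=0$ shows that $m,\mu\ge0$. Taking $\pm f$ shows that
\begin{equation}
 \int(f-A_\gamma f)\,dm=\int f\,d\mu,\qquad f\in C_c^\infty(\R^d). \label{adj}
\end{equation}
By \eqref{bp} the two measures have the same mass, which is positive by \eqref{sep}. We normalize it to $1$.

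\textbf{Step 3: $e^{-t}mS_t\le m$.} Extend $A_\gamma$ to $\mathcal D:=C_c^\infty(\R^d)+\R\subseteq C(\R^d_\Delta)$ by $A_\gamma1=0$. For functions $f$ on $\R^d_\Delta\times\{0,1\}$ with $f(\cdot,0),f(\cdot,1)\in\mathcal D$ define
\[
 \mathcal Af(x,j):=A_\gamma f(\cdot,j)(x)+\int f(z,1-j)\,\mu(dz)-f(x,j).
\]
By \eqref{adj}, Echeverr\'ia's theorem applies to $\mathcal A$ and $m\otimes\frac12(\delta_0+\delta_1)$. Let $(Z,I)$ be the stationary solution and $\tau$ the first jump time of $I$. For $f\in\mathcal D$ we use the test function $f\otimes\I_{\{j\}}$ on the event $\{I_0=j\}$ and stop at $\tau$. This shows that
\[
 f(Z_t)\I_{\{t<\tau\}}-\int_0^t\I_{\{s<\tau\}}(A_\gamma f-f)(Z_s)\,ds
\]
is a martingale. With $D_t:=e^t\I_{\{t<\tau\}}$, integration by parts shows that $D_tf(Z_t)-\int_0^tD_sA_\gamma f(Z_s)\,ds$ is a martingale. For $f=1$ we see that $D$ is a martingale with mean $1$. Consequently, under the probability measure $D_t\,d\Pp$ the process $Z$ solves the martingale problem for $A_\gamma$ on $[0,t]$ with initial law $m$. By uniqueness,
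\[
 e^{-t}mS_t=\Pp(Z_t\in\cdot\,,\,t<\tau)\le m .
\]

\textbf{Step 4: Conclusion.} By Step 3 the measures $\mu_t:=t^{-1}(m-e^{-t}mS_t)$ are non-negative, and their mass is at most $1$. By \eqref{adj} we have $\int f\,d\mu_t\to\int f\,d\mu$ as $t\to0$ for $f\in C_c^\infty(\R^d)$, hence for all $f\in C_\infty(\R^d)$. On the other hand, Step 1 gives $\int h\,d\mu_t\to\int g\,dm$. This contradicts \eqref{sep}.
\end{proof}

The local approximations can be glued together with a regularized minimum. This is a non-local version of Richberg's argument \cite{rich} for plurisubharmonic functions.

\begin{thm}\label{smooth}
Let \eqref{sde} be well posed and let $X$ be a Feller process. For $h\in\mathcal D(\Lg)$ and any continuous function $\eps:\R^d\to(0,\infty)$ there is a bounded smooth function $f$ such that $|f-h|\le\eps$ and $Af\le\Lg h+\eps$ on $\R^d$.
\end{thm}

\begin{proof}
For $n\ge1$ let $K_n:=\{|x|\le n+1\}$ and $\eps_n:=\min_{K_n}\eps$. Pick smooth functions $\eta_n$ with $|\eta_n|\le1$, $\eta_n=-1$ for $|x|\le n+\frac13$ and $\eta_n=1$ for $|x|\ge n+\frac23$. Choose a decreasing sequence $c_n>0$ with
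\[
 c_n\Big(1+\sup_{K_n}|A\eta_n|\Big)\le2^{-n-2}\eps_n .
\]
The function $\omega_n:=\sum_{j\ge n}c_j\eta_j$ is smooth, because locally all but finitely many terms are constant. It satisfies $\|\omega_n\|_\infty\le\eps_n/4$, and $|A\omega_n|\le\eps_n/4$ on $K_n$. By Lemma~\ref{local} there is $f_n\in C_c^\infty(\R^d)$ with $\|f_n-h\|_\infty\le c_n/4$ and $Af_n\le\Lg h+\eps_n/4$ on $K_n$. For $u_n:=f_n+\omega_n$ we have $Au_n\le\Lg h+\eps_n/2$ on $K_n$, and
\begin{equation}
 u_n-u_{n+1}\le-\frac{c_n}{2}\ \text{ for }|x|\le n+\tfrac13,\qquad u_n-u_{n+1}\ge\frac{c_n}{2}\ \text{ for }|x|\ge n+\tfrac23. \label{order}
\end{equation}
Let $\beta_n$ be smooth and convex with $\beta_n(t)=|t|$ for $|t|\ge c_n/2$. Then $M_n(a,b):=\frac12(a+b-\beta_n(a-b))$ is concave, its partial derivatives are non-negative with sum $1$, and $0\le a\wedge b-M_n(a,b)\le c_n/4$. Put $v_n:=M_n(u_n,u_{n+1})$ and define $f:=v_n$ on $E_n$, where $E_1:=K_1$ and $E_n:=K_n\setminus K_{n-1}$ for $n\ge2$.

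By \eqref{order} we have $v_n=u_{n+1}=v_{n+1}$ near the sphere $|x|=n+1$, so $f$ is smooth. Clearly $|f-h|\le\eps_n$ on $E_n$. Again by \eqref{order}, $u_n\wedge u_{n+1}=\inf_ju_j$ on $E_n$, and so $f\le\inf_ju_j$ on $\R^d$. Outside $E_n$ the function $v_n$ equals $u_n$ or $u_{n+1}$. Thus $f\le v_n$ everywhere, with equality on $E_n$. Comparison and \eqref{conc} give
\[
 Af\le Av_n\le\max\{Au_n,Au_{n+1}\}\le\Lg h+\eps_n\qquad\text{on }E_n. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $w_R(x):=\E^xe^{-T_R}$ and $\delta(R):=\limsup_{|x|\to\infty}w_R(x)$. By \eqref{hit}, $X$ is a Feller process if, and only if, $\delta\equiv0$. Let $f\in C_\infty(\R^d)$ be smooth with $f-Af\ge-c$ for some $c\ge0$. We apply It\^o's formula to $e^{-t}f(X_t)$ up to time $T_R\wedge\tau_j$ and let $j\to\infty$. Since $\sup_{|z|\ge j}|f(z)|\to0$, we get
\begin{equation}
 f(x)\ge w_R(x)\min_{|z|\le R}f(z)-c\,(1-w_R(x)). \label{dyn}
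\end{equation}

\textbf{Step 1: Proof of (i).} If $V$ exists, then \eqref{dyn} with $f=V$ and $c=0$ gives $\delta\equiv0$. Conversely, let $X$ be a Feller process. Take a strictly positive $g\in C_\infty(\R^d)$ and put $h:=(1-\Lg)^{-1}g$, which is strictly positive. Theorem~\ref{smooth} with $\eps:=\frac12\min\{g,h\}$ yields a smooth function $V$ with $h/2\le V\le3h/2$ and
\[
 AV\le h-g+\eps\le V-g+2\eps\le V .
\]

\textbf{Step 2: A Feller solution is rich if, and only if, \eqref{J} holds.} This is as in \cite{sde}. Outside the support of $f\in C_c^\infty(\R^d)$ we have $Af(x)=\int f(x+\sigma(x)y)\,\nu(dy)$. Hence \eqref{J} is equivalent to $A(C_c^\infty(\R^d))\subseteq C_\infty(\R^d)$. If this inclusion holds, then $P_tf-f=\int_0^tP_sAf\,ds$, so $f\in\mathcal D(\Lg)$ and $\Lg f=Af$. Conversely, if $f\in\mathcal D(\Lg)$, then $\int_0^{t\wedge\tau_n}(Af-\Lg f)(X_s)\,ds$ is a continuous martingale of finite variation. It therefore vanishes, and $Af=\Lg f\in C_\infty(\R^d)$. This also identifies the symbol.

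\textbf{Step 3: Necessity of \eqref{cut}.} Take $V$ from (i) and $a_n>0$ with $a_nV\ge1$ on $B(0,n)$. Then $\chi_n:=\theta(a_nV)$ is positive, at least $1$ on $B(0,n)$, and $A\chi_n\le\theta'(a_nV)\,a_nV\le2$.

\textbf{Step 4: \eqref{J} and \eqref{cut} imply the Feller property.} We use \eqref{dyn} with $f=\chi_n$, $R=n$ and $c=2C$, and let $|x|\to\infty$. This gives
\[
 \delta(n)\le\lambda:=\frac{2C}{1+2C}<1\qquad\text{for all large }n.
\]
Fix $R,\eps>0$. Choose $r>R$ such that $w_R\le\delta(R)+\eps$ outside $B(0,r)$. By \eqref{J} we can choose a large $n>r$ such that $N(z,r)\le\eps$ for $|z|\ge n$. For $|x|>n$, the compensation formula for the jumps of $L$ shows that
\[
 \E^x\big(e^{-T_n};\,|X_{T_n}|<r\big)\le\E^x\int_0^{T_n\wedge\zeta}e^{-s}N(X_s,r)\,ds\le\eps .
\]
By the strong Markov property, $w_R(x)=\E^x(e^{-T_n}w_R(X_{T_n}))\le\eps+(\delta(R)+\eps)w_n(x)$. Letting $|x|\to\infty$ and then $\eps\to0$, we obtain $\delta(R)\le\lambda\delta(R)$. Hence $\delta(R)=0$.
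\end{proof}

\begin{proof}[Proof of Corollary~\ref{log}]
Pick $\varphi\in C_c^\infty(\R^d)$ with $\I_{B(0,1)}\le\varphi\le\I_{B(0,2)}$ and set
\[
 \chi_n:=\frac1{\log n}\int_n^{n^2}\varphi_r\,\frac{dr}r .
\]
For $r\ge|x|$ we have $A\varphi_r(x)\le0$, because $x$ is a maximum point. For $|x|/4\le r\le|x|$ we have $A\varphi_r(x)\le C\bar q(x,|x|)$ by \eqref{four}. For $r\le|x|/4$ we have $A\varphi_r(x)\le N(x,2r)$. Let $n$ be large. Then $A\chi_n(x)\le0$ for $|x|\le n$, and \eqref{Glog} gives $A\chi_n(x)\le C\log|x|/\log n\le4C$ for $n\le|x|\le n^4$. For $|x|\ge n^4$, the monotonicity of $N(x,\cdot)$ yields
\[
 A\chi_n(x)\le N\big(x,2\sqrt{|x|}\big)\le\frac1{\log(\sqrt{|x|}/4)}\int_{2\sqrt{|x|}}^{|x|/2}N(x,r)\,\frac{dr}r\le C .
\]
Thus \eqref{cut} holds and Theorem~\ref{main} applies. Finally, \eqref{four} for a function between $\I_{B(0,1/2)}$ and $\I_{B(0,3/4)}$ gives $N(x,|x|/2)\le C\bar q(x,|x|)$. So \eqref{G} implies \eqref{Glog}.
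\end{proof}

So far the special form of $q$ has played no role. The same proofs give Theorem~\ref{main} and Corollary~\ref{log} for well-posed martingale local problems with any locally bounded negative definite symbol which is continuous in $x$ and satisfies $q(\cdot,0)=0$. This includes the setting of \cite{mp}.

From now on we use the radial part $s(x):=\sigma(x)^Tx/|x|^2$ of the coefficient. It satisfies
\begin{equation}
 |s(x)|\le|\sigma(x)|/|x|,\qquad|x+\sigma(x)y|\ge|x|\,|1+s(x)\cdot y| . \label{rad}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{hyper}]
Denote the supremum by $M$.

\textbf{Step 1: The case $M<\infty$.} For each $K\in\mathbb N$ there is $\eps_K\in(0,\frac12)$ such that $\nu(|1+s\cdot y|\le\eps_K)\le M+1$ for all $|s|\le K$. Otherwise we find $s_j\to s$ and $\eps_j\to0$ such that the sets $\{|1+s_j\cdot y|\le\eps_j\}$ have measure greater than $M+1$. They lie in the set $\{|y|\ge1/(2K)\}$ of finite measure, and their limes superior lies in $\{s\cdot y=-1\}$. By Fatou's lemma this contradicts the definition of $M$.

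Suppose that $|\sigma(x)|\le K|x|$. By \eqref{rad}, $N(x,r)\le M+1$ for $r\le\eps_K|x|$, and $N(x,r)\le\nu(|y|\ge1/(2K))$ for $r\le|x|/2$. The left-hand side of \eqref{Glog} is therefore at most $(M+1)\log|x|+C_K$, where $C_K$ depends only on $K$ and $L$. We may assume that $C_K\uparrow\infty$. Let $G(r)$ be the largest $K$ with $C_K\le\log r$, and $G(r):=1$ if there is none. Then $G$ is unbounded, and it is admissible by Corollary~\ref{log}.

\textbf{Step 2: Two estimates.} Now let $M=\infty$. Choose $\xi_n$ with $\nu(\xi_n\cdot y=1)\ge2^n$ for $n\ge1$. The first time $e_n$ at which $\xi_n\cdot L$ has a jump of size $1$ is exponentially distributed with mean at most $2^{-n}$. Consider the complex linear equation $dZ_t=Z_{t-}\,z_t\cdot dL_t$, $Z_0=1$, where $z$ is a predictable $\mathbb C^k$-valued process with $|z_t|\le K$. We claim:
\begin{enumerate}[label=(\alph*)]
\item For fixed $K$ and $T$, $\sup_{t\le T}|Z_t|$ is bounded in probability, uniformly in $z$.
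\item For fixed $n$ and $z_t=(i\eps_t-1)\xi_n$ with $\eps_t\in[0,1]$, $\sup_{t<e_n}\big|\log|Z_t|\big|$ is bounded in probability, uniformly in $(\eps_t)_{t\ge0}$.
\end{enumerate}
Indeed, $Z$ is a stochastic exponential. The drift, the Gaussian part and the jumps with $|y|\le1/(2K)$ contribute to $\log|Z|$ a semimartingale whose drift and variance rates are bounded in terms of $K$ and $L$. There are finitely many other jumps $y$ in bounded time. Each multiplies $|Z|$ by a factor which is at most $1+K|y|$. In (b) the factor is at least $|1-\xi_n\cdot y|$, which is positive before $e_n$. None of these bounds depends on $z$, and the claims follow from Doob's inequality.

\textbf{Step 3: A counterexample.} Let $G$ be unbounded and $K_n:=2\max_{j\le n}|\xi_j|$. By (b) there is $\Lambda_n>1$ such that $\Lambda_n^{-1}<|Z|<\Lambda_n$ on $[0,e_n)$ with probability at least $1-2^{-n-2}$. Starting from $r_0=b_0=1$, put $a_n:=b_{n-1}+1$ and $r_n:=\Lambda_na_n$. Using (a) with $K=K_n$, choose $b_n\ge\Lambda_nr_n$ so large that
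\begin{equation}
 G(b_n)\ge K_{n+1}\qquad\text{and}\qquad\sup_z\Pp\Big(\sup_{t\le n}|Z_t|\ge b_n/n\Big)\le\frac1n. \label{bn}
\end{equation}
Let $(\phi(t),\xi(t)):=(t\wedge1,\xi_1)$ on $[0,b_1]$ and $(\phi(t),\xi(t)):=(r_{n-1},\xi_n)$ on $[a_n,b_n]$, and interpolate linearly in the gaps. Then $\phi(t)\le t$ and $\phi(t)\to\infty$. On $\R^2=\mathbb C$ define
\[
 \sigma(x)y:=x\Big(i\,\frac{\phi(|x|)}{|x|}-1\Big)\,\xi(|x|)\cdot y,\qquad\sigma(0):=0.
\]
This coefficient is locally Lipschitz, and $|\sigma(x)|\le K_n|x|$ for $|x|\le b_n$. By \eqref{bn} it satisfies \eqref{growth}, and $\Pp^x(\zeta\le n)\le1/n$ for $|x|\le n$. So there is no explosion. With $v:=\xi(|x|)\cdot y$ we have
\[
 |x+\sigma(x)y|^2=(1-v)^2|x|^2+v^2\phi(|x|)^2\ge\tfrac12\phi(|x|)^2,
\]
and hence \eqref{J} holds.

Start $X$ on the circle $|x|=r_n$. With probability at least $1-2^{-n-2}$ it stays in $\{a_n<|x|<b_n\}$ before time $e_n$, and at time $e_n$ it jumps onto the circle $|x|=r_{n-1}$. We repeat this until the unit circle is reached. The failure probabilities add up to at most $\frac14$. The sum of the waiting times has mean at most $1$, so it exceeds $2$ with probability at most $\frac12$. Therefore $\Pp^x(T_1\le2)\ge\frac14$ whenever $|x|=r_n$. By \eqref{hit}, $X$ is not a Feller process, and $G$ is not admissible.
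\end{proof}

For the rest of this section $\nu$ is regular. If $L$ is strictly stable, we take $\nu_0=\nu$. Otherwise we restrict $\nu_0$ to the unit ball, which preserves \eqref{R}, and add the remainder to $\nu_1$. We write $L$ as the sum of a L\'evy process $\tilde L$ and an independent compound Poisson process with L\'evy measure $\nu_1$, and denote by $\tilde A$ the operator belonging to $\tilde L$. The exponents of $L$ and $\tilde L$ differ by a bounded function, and $|Af-\tilde Af|\le2\nu_1(\R^k)\|f\|_\infty$. For uniformly bounded $\chi_n$ it is therefore enough to check \eqref{cut} for $\tilde A$.

The next lemma controls the jumps into a ball by the jumps into a surrounding annulus. It is the reason why we allow $\chi_n$ to be negative.

\begin{lem}\label{ann}
For $S\in\R^{d\times k}$, $|x|\ge10r>0$ and $\eps\in(0,1]$,
\[
 \nu_0(|x+Sy|<\eps r)\le C_0\,\eps\,\nu_0(2r<|x+Sy|<6r).
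\]
In particular,
\begin{equation}
 \nu_0(|1+s\cdot y|<\eps)\le C\eps H(|s|),\qquad s\in\R^k,\ 0<\eps\le\tfrac1{10}. \label{anti}
\end{equation}
\end{lem}

\begin{proof}
Let $E:=\{y;|x+Sy|<\eps r\}$. For $a\in[3,5]$ put $t_a:=1-ar/|x|\in[\frac12,1]$. Since $x+t_aSy=ar\,x/|x|+t_a(x+Sy)$, the map $y\mapsto x+Sy$ sends $t_aE$ into $B(ar\,x/|x|,\eps r)$. For $a=3+2j\eps$ with integers $0\le j\le1/\eps$, these balls are disjoint and lie in $\{2r<|z|<6r\}$. There are at least $1/\eps$ of them, and $\nu_0(E)\le C_0\nu_0(t_aE)$ by \eqref{R}. This proves the first assertion. For \eqref{anti} take $d=1$, $x=1$ and $r=\frac1{10}$, and note that $|1+s\cdot y|<\frac35$ implies $|s||y|>\frac25$.
\end{proof}

For $s\in\R^k$ and a function $f$ on $\R$, let $\Gg_sf$ be the integro-differential generator of $s\cdot\tilde L$, applied to $f$ and evaluated at the point $1$. For a strictly stable process $L^*$ we define $\Gg_s^*f$ in the same way. Put $\ell(z):=-\log|z|$ and $k_p(z):=|z|^{-p}$ for $p\in(0,1)$, in any dimension. By \eqref{anti} their singularities are integrable. Since $|z|\ge|z\cdot x|/|x|$ with equality at $z=x$, comparison gives
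\begin{equation}
 \tilde A\ell(x)\le\Gg_{s(x)}\ell,\qquad\tilde Ak_p(x)\le k_p(x)\,\Gg_{s(x)}k_p,\qquad x\ne0, \label{proj}
\end{equation}
with equality if $d=1$.

Let $L^*\not\equiv0$ be strictly $\alpha$-stable and $\rho(s):=\Pp(s\cdot L^*_1<0)$. A non-zero strictly stable variable has no atom at $0$. Hence $\rho$ is continuous on the unit sphere of the orthogonal complement of $\{s;\,s\cdot L^*\equiv0\}$, and the maximum in the definition of $\kappa$ is attained. Recall from \cite{kp} that $\alpha\rho(s)\le1$ and
\[
 \psi_*(\eta s)=|\psi_*(s)|\,\eta^\alpha e^{i\pi\alpha(\rho(s)-1/2)},\qquad\eta>0 .
\]
Formulas of the following type are known from the Lamperti representation of stable processes, cf.\ \cite{kp}.

\begin{lem}\label{mellin}
For $p\in(0,1)$,
\[
 \Gg^*_sk_p=-|\psi_*(s)|\,\frac{\Gamma(p+\alpha)}{\Gamma(p)}\,\frac{\cos(\pi\alpha\rho(s)+\pi p/2)}{\cos(\pi p/2)},\qquad
 \Gg^*_s\ell=-|\psi_*(s)|\,\Gamma(\alpha)\cos(\pi\alpha\rho(s)).
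\]
If $L$ is attracted to $L^*$, then $H$ is regularly varying with index $\alpha$, and $\Gg_{t_js_j}f/H(t_j)\to\Gg^*_sf$ for $f\in\{\ell,k_p\}$, $t_j\to\infty$ and unit vectors $s_j\to s$.
\end{lem}

\begin{proof}
Let $f_\eps(z):=\re(\eps-iz)^{-p}=\Gamma(p)^{-1}\re\int_0^\infty\eta^{p-1}e^{-\eps\eta+i\eta z}\,d\eta$. Applying the generator under the integral, we find
\[
 \Gg_s^*f_\eps=-|\psi_*(s)|\,\frac{\Gamma(p+\alpha)}{\Gamma(p)}\,\re\big(e^{i\pi\alpha(\rho(s)-1/2)}(\eps-i)^{-p-\alpha}\big).
\]
As $\eps\to0$, $f_\eps\to\cos(\pi p/2)k_p$ locally in $C^2(\R\setminus\{0\})$, and $|f_\eps|\le k_p$. Dominated convergence gives the first formula. The second follows from $(k_p-1)/p\downarrow\ell$ as $p\downarrow0$.

Now let $L$ be attracted to $L^*$. Convergence of characteristic exponents is locally uniform. Thus $(H(\lambda t)-1)/H(t)\to\lambda^\alpha\sup_{|\xi|\le1}|\psi_*(\xi)|$ for all $\lambda>0$. It follows that $H$ is unbounded and regularly varying with index $\alpha$. Moreover, the exponents of $t_js_j\cdot\tilde L$, divided by $H(t_j)$, converge to the exponent of $s\cdot L^*$. By the convergence theorem for L\'evy triplets \cite[Theorem 8.7]{sato}, the last assertion holds for all bounded continuous $f$ which are smooth near $1$.

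It remains to check uniform integrability. By \eqref{anti}, the normalized L\'evy measures give mass at most $C\eps$ to $\{|1+z|<\eps\}$ for $\eps\le\frac1{10}$. They give mass at most $Cv^{-\alpha/2}$ to $\{|z|>v\}$ for $v\ge1$. For stable $L$ this follows by scaling. Otherwise the mass is $0$ for $v\ge t_j$, and for $v<t_j$ it is at most $CH(t_j/v)/H(t_j)\le Cv^{-\alpha/2}$ by Potter's bounds. So we may truncate $\ell$ and $k_p$ near $0$ and $\infty$ with an error which is uniformly small.
\end{proof}

\begin{lem}\label{counter}
Let $L$ be attracted to $L^*$ and let $\xi$ be a unit vector. Assume either that $\alpha\rho(\xi)>\frac12$ and put $j=0$, or that $L$ is strictly stable with $\alpha\rho(\xi)=\frac12$, $\alpha\le1$, and put $j=1$. Let $g:\R\to[1,\infty)$ be locally Lipschitz, non-decreasing and constant on $(-\infty,1]$, with
\[
 g(u)=O(e^{u/4})\ \text{ as } u\to\infty\qquad\text{and}\qquad\int_1^\infty\frac{u^j}{H(g(u))}\,du<\infty .
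\]
Then the equation with $d=1$ and $\sigma(x)y:=x\,g(\log|x|)\,\xi\cdot y$ satisfies \eqref{J} and does not explode, but its solution is not a Feller process.
\end{lem}

\begin{proof}
Write $u=\log|x|$. We have $g(u)\to\infty$ and $H(g(u))=O(|x|^{1/2})$. By \eqref{anti},
\begin{equation}
 \nu_0(|x+\sigma(x)y|<r)\le Cr|x|^{-1/2},\qquad|x|\ge\max\{10r,1\}. \label{small}
\end{equation}
The contribution of $\nu_1$ to $N(x,r)$ is eventually at most $\nu_1(0<|\xi\cdot y|<2/g(u))$, which tends to $0$. This proves \eqref{J}.

The function $f:=1/H(g)$ is continuous and non-increasing. Define $W$ by $W(0)=0$ and
\[
 W'(u):=\int_{u-1}^uf(v)\,dv\quad\text{if }j=0,\qquad W'(u):=\int_u^\infty f(v)\,dv\quad\text{if }j=1 .
\]
Then $W\in C^2(\R)$ is increasing, concave and bounded above, and $W(u)=O(u^2)$ as $u\to-\infty$. We claim that $F:=W(\log|\cdot|)$ satisfies
\begin{equation}
 \tilde AF(x)\le-c\qquad\text{and}\qquad\tilde A(\log|\cdot|)(x)\le0\qquad\text{for large }|x|. \label{drift}
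\end{equation}
If $j=0$, then Lemma~\ref{mellin} gives $\tilde A(\log|\cdot|)(x)=-\Gg_{g(u)\xi}\ell\le-cH(g(u))$ for large $u$. Now \eqref{drift} follows from \eqref{conc} and $W'\ge f$. If $j=1$, then $\tilde A(\log|\cdot|)=0$ by Lemma~\ref{mellin}, and there is no Gaussian part. With $z:=\log|1+g(u)\xi\cdot y|$ we obtain from $W''=-f$ that
\[
 \tilde AF(x)=\int\big(W(u+z)-W(u)-zW'(u)\big)\,\nu(dy)\le-\frac{f(u)}2\int_{z<0}z^2\,\nu(dy)=-c'f(u)g(u)^\alpha .
\]
The last step is scaling. We have $c'>0$, since a strictly stable process with $\alpha\le1$ and without negative jumps has $\alpha\rho\in\{0,1\}$. As $H(t)\le Ct^\alpha$ for $t\ge1$, \eqref{drift} follows.

Modify $F$ and $\log|\cdot|$ on $(-\frac1{10},\frac1{10})$ to obtain $F_1,F_2\in C^2(\R)$. By \eqref{small}, and because $\log^2$ is integrable near $0$, this changes the left-hand sides in \eqref{drift} by $O(|x|^{-1/2})$. Hence there is $R$ such that $\tilde AF_1\le-c/2$ and $\tilde A(F_1+F_2)\le0$ for $|x|\ge R$.

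Consider first the equation driven by $\tilde L$. The function $F_1+F_2$ tends to infinity and $\tilde A(F_1+F_2)$ is bounded above. By It\^o's formula there is no explosion. Since $F_1$ is bounded, Dynkin's formula gives $\E^xT_R\le4\|F_1\|_\infty/c$. So there is $t$ with $\Pp^x(T_R\le t)\ge\frac12$ for all $x$. The solution driven by $L$ is obtained by interlacing with the independent compound Poisson jumps. It does not explode either, and it satisfies $\Pp^x(T_R\le t)\ge\frac12e^{-t\nu_1(\R^k)}$ for all $x$. By \eqref{hit} it is not a Feller process.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regular}]
(i) Let $\sigma$ satisfy \eqref{growth}. Choose $\varphi\in C_c^\infty(\R^d)$ with $\varphi\le1$, $\varphi(z)=1$ for $|z|\le\frac12$, and
\begin{equation}
 \varphi(z)\le0\ \text{ for }|z|\ge1,\qquad\varphi(z)=-C_0\ \text{ for }2\le|z|\le6,\qquad\varphi(z)=0\ \text{ for }|z|\ge7. \label{moat}
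\end{equation}
Let $|x|$ be large. If $r\ge2|x|$, then $\tilde A\varphi_r(x)\le0$ because $x$ is a maximum point. If $r\le|x|/10$, then Lemma~\ref{ann} with $\eps=1$ gives
\[
 \tilde A\varphi_r(x)=\int\varphi_r(x+\sigma(x)y)\,\nu_0(dy)\le0 .
\]
For the remaining $r$, \eqref{four} gives $\tilde A\varphi_r(x)\le CH(10G(|x|))\le CH(G(10r))$. By assumption we can choose $b_n$ such that
\[
 \chi_n:=\int_{2n}^{b_n}\frac{\varphi_r}{H(G(10r))}\,\frac{dr}r
\]
equals $1$ on $B(0,n)$. Then $\chi_n\le1$ and $\|\chi_n\|_\infty\le\|\varphi\|_\infty$. For large $n$ we get $\tilde A\chi_n\le0$ on $B(0,n)$ and $\tilde A\chi_n\le C\log20$ elsewhere. Now Theorem~\ref{main} applies.

(ii) Suppose that the integral converges. Let $\xi$ be a unit vector with $\alpha\rho(\xi)=\kappa(L^*)$, and define
\begin{equation}
 g(u):=\int_{u-1}^u\min\{G(e^v),e^{v/4}\}\,dv\quad\text{for }u\ge1,\qquad g(u):=g(1)\quad\text{for }u\le1. \label{defg}
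\end{equation}
For $u\ge1$ we have $\min\{G(e^{u-1}),e^{(u-1)/4}\}\le g(u)\le\min\{G(e^u),e^{u/4}\}$. Since $H$ is regularly varying with positive index, $\int_1^\infty du/H(g(u))<\infty$. Lemma~\ref{counter} with $j=0$ shows that $G$ is not admissible.

(iii) Fix $p\in(0,1-2\kappa(L^*))$. By Lemma~\ref{mellin}, $\Gg_s^*k_p<0$ for all unit vectors $s$. The same lemma and the compactness of the sphere give $\Gg_sk_p\le0$ for large $|s|$. By \eqref{anti}, $\Gg_sk_p$ is locally bounded in $s$. Hence \eqref{proj} yields $\tilde Ak_p\le Ck_p$ on $\R^d\setminus\{0\}$, whatever $\sigma$ is. The functions $\chi_n:=\theta(n^pk_p)$ are smooth and uniformly bounded. They are constant and maximal near $0$, and $\tilde A\chi_n\le C\theta'(n^pk_p)\,n^pk_p\le2C$ away from $0$. Thus \eqref{cut} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
A strictly stable process has a regular L\'evy measure and is attracted to a positive multiple of itself. Moreover, $H(t)\asymp t^\alpha$ for $t\ge1$. So (iii) follows from Theorem~\ref{regular}. Recall that now $\tilde A=A$, and that $\Gg_s$ is a positive multiple of $\Gg_s^*$.

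(i) For $p\in(0,1-2\kappa(L))$, Lemma~\ref{mellin} and \eqref{proj} give $Ak_p\le0$ on $\R^d\setminus\{0\}$. Therefore $V:=\theta(k_p)$ satisfies $AV\le0$, and $X$ is a Feller process by Theorem~\ref{main}(i). By Step 2 of the proof of that theorem, it is rich if, and only if, \eqref{J} holds.

(ii) Since $\kappa(L)\ge\alpha/2$, we have $\alpha\le1$. If the integral converges, then Lemma~\ref{counter} with $j=1$, a maximizing $\xi$ and $g$ from \eqref{defg} shows that $G$ is not admissible.

Assume that the integral diverges and let $\sigma$ satisfy \eqref{growth}. By Lemma~\ref{mellin} and \eqref{proj}, $A\ell\le0$ on $\R^d\setminus\{0\}$. Choose a smooth function $\varphi$ on $\R^d\setminus\{0\}$ which equals $\ell$ for $|z|\le1$ and satisfies \eqref{moat}. Let $|x|$ be large. For $r\le|x|/10$, Lemma~\ref{ann} gives
\[
 A\varphi_r(x)\le\int_0^1N(x,\eps r)\,\frac{d\eps}\eps-C_0\,\nu(2r<|x+\sigma(x)y|<6r)\le0 .
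\]
For $r>|x|/10$ we write $\varphi=\ell+\omega$. The function $\omega$ is smooth on $\R^d$, has bounded first and second derivatives, and grows logarithmically. So the generator of $SL$, applied to $\omega$, is bounded on $B(0,10)$, uniformly over all matrices $S$ with $|S|\le1$. By strict stability,
\[
 A\varphi_r(x)\le A\omega_r(x)\le C\Big(\frac{|\sigma(x)|}r\Big)^\alpha\le C\Big(\frac{|x|}r\Big)^\alpha G(10r)^\alpha .
\]
Consequently, for $b>1$ the compactly supported functions
\[
 F_b:=\int_1^b\frac{\varphi_r}{G(10r)^\alpha}\,\frac{dr}r\qquad\text{satisfy}\qquad AF_b(x)\le C\int_{|x|/10}^\infty\Big(\frac{|x|}r\Big)^\alpha\frac{dr}r\le C
\]
for large $|x|$, uniformly in $b$. Since $\varphi_r(x)<0$ only if $|x|/7<r<|x|$, we also have $F_b\ge-C$. For $|x|\le n\le r$ we have $\varphi_r(x)\ge\log(r/n)$. As the integral diverges, there is $b_n$ with $F_{b_n}\ge2$ on $B(0,n)$. The functions $\chi_n:=\theta(F_{b_n})$ belong to $C_c^\infty(\R^d)$ and are maximal on $B(0,n)$, so that $A\chi_n\le0$ there. Outside $B(0,n)$ we have $A\chi_n\le\theta'(F_{b_n})AF_{b_n}\le C$ if $n$ is large. Thus \eqref{cut} holds, and Theorem~\ref{main} finishes the proof.
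\end{proof}

\section{Examples}

We close by applying the results to some familiar driving processes.

\begin{bsp}[Gaussian part or drift]\label{gauss}
Let $\nu$ be regular. If $Q_L\ne0$, then $t^{-2}\psi(t\xi)\to\frac12\xi\cdot Q_L\xi$, so $L$ is attracted to a Brownian motion, for which $\kappa=1$. By Theorem~\ref{regular}, $G$ is admissible if, and only if,
\[
 \int_1^\infty\frac{dr}{r\,G(r)^2}=\infty .
\]
If $L$ has bounded variation and non-zero drift, then it is attracted to a pure drift, and again $\kappa=1$. The optimal condition is then $\int_1^\infty(rG(r))^{-1}\,dr=\infty$.
\end{bsp}

\begin{bsp}[Atoms]
Let $k=1$, $Q_L=1$ and $\nu=\sum_{n\ge1}n\,\delta_{2^{-n}}$. This process is also attracted to a Brownian motion, but by Theorem~\ref{hyper} only bounded functions are admissible. So regularity cannot be dropped in Theorem~\ref{regular} or in Example~\ref{gauss}.
\end{bsp}

\begin{bsp}[Gamma and variance gamma noise]
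These processes, taken without drift, are self-decomposable and satisfy $H(t)\asymp\log(2+t)$. By Theorem~\ref{regular}(i), condition \eqref{J} characterizes the rich Feller property for all well-posed equations whose coefficient has polynomial growth. For a compound Poisson process $H$ is bounded, and no growth condition is needed.
\end{bsp}

\begin{bsp}[Stable noise]
If $L$ is symmetric and $\alpha$-stable in $\R^k$, for instance isotropic or with independent coordinates, then $\kappa(L)=\alpha/2$. If $-L$ is an $\alpha$-stable subordinator, $\alpha\in(0,1)$, then $\kappa(L)=\alpha$. In either case let $k=1$ and $\beta\ge0$, and consider
\[
 dX_t=X_{t-}\,(1\vee\log|X_{t-}|)^\beta\,dL_t .
\]
Condition \eqref{J} holds for every $\beta$ by \eqref{anti}. Theorem~\ref{stable} and Lemma~\ref{counter} show that $X$ is a rich Feller process exactly in the following cases:
\[
\begin{array}{c|c|c}
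 L\text{ symmetric}&-L\text{ a subordinator}&\text{range of }\beta\\\hline
 \alpha<1&\alpha<1/2&\text{all }\beta\\
 \alpha=1&\alpha=1/2&\beta\le2/\alpha\\
 \alpha>1&\alpha>1/2&\beta\le1/\alpha
\end{array}
\]
For $\alpha<1$ and $\sigma>0$ there is no entrance from infinity \cite{dk}. The second column shows that for $\alpha\in[\frac12,1)$ the Feller property can nevertheless fail once $\sigma$ changes sign. The first column shows, in line with \cite{dk}, that for $\alpha\ge1$ the condition $|\sigma(x)|^\alpha=o(|x|^{1+\alpha})$ from Example 4.2 of the arXiv version of \cite{sde} is not sufficient without a further growth assumption.
\end{bsp}

\end{document}
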